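# Chaotic iterations that reach uniformity in linear time. Application to pseudorandom number generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic iterations update one bit of an $N$-bit vector at a time. It is known when they are chaotic in Devaney's sense and when their law tends to the uniform one. We determine how fast this convergence can be. For large $N$ and every accuracy $\varepsilon$, we construct an explicit iteration function that is chaotic, preserves the uniform law, and comes within $\varepsilon$ of it, from any seed, after
$$O\!\left(N\left(\log^*\frac1\varepsilon+\frac{\ln(1/\varepsilon)}{\ln N}\right)\right)$$
iterations. For fixed $\varepsilon$ this is $O(N)$, which is optimal and lies below the coupon collector order $N\ln N$. An application to pseudorandom number generation is given.

## 1 Introduction

Chaotic iterations provide provable chaos on Boolean vectors, where no rounding error can occur. Fang, Guyeux, Wang, and Bahi [12] summarize their theory and their uses in information security. The central result, taken from [3], is qualitative: a strongly connected iteration graph gives chaos, and a doubly stochastic Markov matrix gives a uniform limit. A generator also needs to know how many iterations must separate two outputs.

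Contassot-Vivier, Couchot, Guyeux, and Héam [9] studied this question for the $N$-cube with a Hamiltonian cycle removed. They proved a quadratic bound and observed lower values experimentally. The vectorial negation, made aperiodic by a holding probability $1/(N+1)$, needs $\frac14N\ln N+O(N)$ steps [1]. To our knowledge, no chaotic iterations were known to approach the uniform law in $o(N\ln N)$ steps.

Related results concern other models. Hayes and Sinclair [13] proved that order $N\ln N$ is necessary for reversible single-site dynamics with interactions of bounded degree. They also gave linear-time examples of unbounded degree, in which the stationary law is part of the construction. Linear time on the cube can be reached by inserting deterministic jumps that change many bits at once [5, 17]. Chains can also be accelerated by adding a direction or a clock to their state space [11, 2]. In our setting the target law is imposed, at most one bit changes per step, and there is no additional state.

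We show that linear time is nevertheless possible. In $O(N)$ iterations a constant fraction of the bits is never selected, so the other bits must be biased against their initial values by just the right amount. Let two bits travel around the cycle $00,10,11,01$, in a random direction, for a Poisson number of steps of mean $\tau$. The correlation of each bit with its initial value is then $e^{-\tau}\cos\tau$, which vanishes at $\tau=\pi/2$. The difficulty is that the directions and the clock measuring $\tau$ must be stored in the $N$ bits themselves, and must be forgotten too.

Three ingredients are borrowed. Directions are extracted with a linear code, as for resilient functions [6]. Their effect is a discrete analogue of the enhancement of diffusion by incompressible flows [8]. The clock uses the deterministic coin tossing of Cole and Vishkin [7], much like the nets of Holroyd, Schramm, and Wilson [14].

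The article is organized as follows. Section 2 contains the basic recalls, and Section 3 states the results. The iteration function is built in Section 4 and analyzed in Section 5. Section 6 applies it to pseudorandom number generation, and Section 7 concludes.

## 2 Basic recalls

We write $\mathbb B=\{0,1\}$ and $\llbracket1;N\rrbracket=\{1,\dots,N\}$. The iterated logarithm $\log^*a$ is the least $j\ge1$ such that $j$ applications of $\log_2$ bring $a$ to a value at most $1$. All implied constants are absolute.

### 2.1 Devaney's theory of chaos

**Definition 1** ([10]). A continuous map of a metric space is *chaotic* if it is topologically transitive and its periodic points are dense.

On an infinite space, these two properties imply sensitivity to initial conditions [4].

### 2.2 Chaotic iterations

**Definition 2.** Let $f:\mathbb B^N\to\mathbb B^N$, and let $F_f(i,x)$ be the vector $x$ with $x_i$ replaced by $f_i(x)$. The *chaotic iterations* with strategy $S\in\llbracket1;N\rrbracket^{\mathbb N}$ are given by $x^{t+1}=F_f(S^t,x^t)$. They are described by the map
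$$G_f(S,x)=(\sigma(S),F_f(S^0,x)),$$
where $\sigma$ is the shift and the phase space has the product topology.

The *iteration graph* $\Gamma(f)$ has an arc from $x$ to $F_f(i,x)$ for each $i$. When the $S^t$ are independent and uniform, $(x^t)$ is a Markov chain with matrix
$$M_f(x,x')=\tfrac1N\,\#\{i:F_f(i,x)=x'\}.$$

**Theorem 1** ([3], see also [12]). *$G_f$ is chaotic if and only if $\Gamma(f)$ is strongly connected. If in addition $\Gamma(f)$ has a loop, the law of $x^t$ tends to the uniform law if and only if $M_f$ is doubly stochastic.*

### 2.3 Mixing time

Distances between laws are total variation distances. Let $\Delta(t)$ be the largest distance, over all seeds $x^0$, between the law of $x^t$ and the uniform law. The *mixing time* is
$$t_{\rm mix}(f,\varepsilon)=\min\{t:\Delta(t)\le\varepsilon\}.$$
If $M_f$ is doubly stochastic, then $\Delta$ is nonincreasing and $\Delta(at)\le(2\Delta(t))^a$ for all integers $a\ge1$ [16].

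On a finite abelian group, Cauchy–Schwarz and Parseval give
$$2\,\|\nu-\nu'\|_{TV}\le\Big(\sum_\chi|\hat\nu(\chi)-\hat\nu'(\chi)|^2\Big)^{1/2}.\tag{1}$$

**Lemma 1.** *Let a walk on $\mathbb Z_q^k$, $q\ge2$, add each unit vector with probability $p\le1/(2k)$ and stay put otherwise. After $t$ steps it is within $q^{k/2}e^{-4pt/q^2}$ of the uniform law.*

*Proof.* A nontrivial character has eigenvalue $(1+y)/2$, where $y=1-2p\sum_i(1-\omega_i)$ and the $\omega_i$ are $q$-th roots of unity, not all equal to $1$. Since $|y|\le1$, its squared modulus is at most
$$(1+\operatorname{Re}y)/2\le1-p(1-\cos(2\pi/q))\le1-8p/q^2.$$
Apply (1). ∎

## 3 Mixing results about chaotic iterations

Our main result is the following quantitative form of Theorem 1.

**Theorem 2.** *There are constants $C$ and $N_0$ such that, for all $N\ge N_0$ and $0<\varepsilon\le1/4$, some function $f:\mathbb B^N\to\mathbb B^N$ has the following properties.*

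1. *$G_f$ is chaotic, $M_f$ is doubly stochastic, and every vertex of $\Gamma(f)$ has a loop.*
2. $\displaystyle t_{\rm mix}(f,\varepsilon)\le CN\left(\log^*\frac1\varepsilon+\frac{\ln(1/\varepsilon)}{\ln N}\right)$.
3. *$f$ can be constructed and evaluated in time polynomial in $N$.*

It should be compared with two standard lower bounds.

**Proposition 1.** *Let $N\ge3$ and $\varepsilon\le1/4$. Every $f$ satisfies $t_{\rm mix}(f,\varepsilon)\ge N/2$. If $M_f$ is symmetric, then also $t_{\rm mix}(f,\varepsilon)\ge(N/2-1)\ln\frac1{2\varepsilon}$.*

*Proof.* For $t<N/2$, the vector $x^t$ lies in a Hamming ball of uniform measure at most $1/2$. This gives the first bound.

The function $(-1)^{x_1}$ has mean zero and Rayleigh quotient at least $1-2/N$. A symmetric $M_f$ therefore has an eigenvector of mean zero with eigenvalue at least $1-2/N$. Evaluating it where its modulus is largest gives $2\Delta(t)\ge(1-2/N)^t$, and the second bound follows. ∎

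Thus, **for each fixed $\varepsilon\le1/4$, the best possible mixing time of chaotic iterations is $\Theta(N)$.** The gain persists at higher accuracy. For $\varepsilon=1/N$, Theorem 2 gives $O(N\log^*N)$, whereas every symmetric matrix needs $\Omega(N\ln N)$. For $\varepsilon\le N^{-\log^*N}$, it improves on every symmetric matrix by a factor of order at least $\ln N$.

## 4 Construction of the iteration function

The $N$ bits will be split into groups. We first show how a well-timed sequence of flips makes a group uniform, apart from its parity. We then store a clock in the parities of the groups.

### 4.1 Scrambling a group

Justesen's explicit codes [15] have rate and relative distance bounded below. After restriction, repetition, and padding, they give an absolute integer $L$ with the following property. For each $d$, one can compute in polynomial time a linear map $E:\mathbb F_2^d\to\mathbb F_2^{Ld}$ that sends every nonzero vector to a vector of weight at least $d$. We identify binary vectors with sets.

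Let $n$ be large, and let $I=\llbracket1;n\rrbracket$ or $\llbracket1;n+1\rrbracket$ index the bits of a group. Put
$$d=\lfloor n/(2L+3)\rfloor,\qquad h=2Ld,\qquad u=2L+4,$$
so that $n\le ud$. For $A\subset I$, let $\chi_A(x)=(-1)^{\sum_{i\in A}x_i}$.

Regard $I$ as a path. A *matching* is a family of $d$ pairs $\{a,a+1\},\dots,\{a+2d-2,a+2d-1\}$ in $I$. Two matchings starting at $a$ and $a+1$ cover $2d$ consecutive edges. We can therefore fix $u$ matchings that together cover all edges of the path.

For the $j$-th matching, fix disjoint sets $H_j,Z_j\subset I$, of sizes $h$ and $d$, that avoid its pairs. Place the codewords in the first half of $H_j$. Then $d\le|E(V)|\le h/2$ for every nonempty $V\subset\llbracket1;d\rrbracket$.

**Definition 3.** A *move of degree $\mu$* assigns $\mu$ allowed coordinates to each $x\in\mathbb B^I$, in such a way that every vector is reached from exactly $\mu$ vectors by an allowed flip. Playing the move flips a uniformly chosen allowed coordinate. We use the following moves *of type $j$*.

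- The *noise move* allows $H_j$. Its degree is $h$.
- The *rotation move* allows one coordinate in each pair of the $j$-th matching. In the $a$-th pair, it is the one that takes the pair one step along $00\to10\to11\to01\to00$, forwards if $\chi_{E(\{a\})}(x)=1$ and backwards otherwise. Its degree is $d$.
- A *spare move* allows a fixed nonempty subset of $Z_j$.

The rotation move meets the definition because it does not alter $H_j$, which determines its directions.

**Definition 4.** A *block of type $j$* consists of at least $(2u+1)h$ noise moves, then $m$ rotation moves with
$$|m/d-\pi/2|\le d^{-1/40},$$
then at least $(2u+1)h$ noise moves. All these moves have type $j$, and spare moves of type $j$ may be inserted anywhere. A *pass* is a succession of blocks of types $1,\dots,u$.

**Lemma 2.** *There is an absolute $\gamma>0$ such that the following holds for large $n$. Consider a fixed sequence of moves containing $r$ passes that are separated only by noise and spare moves. From any initial vector, the final law is within*
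$$(2n)^{2-\gamma r}+ru2^{-n}$$
*of the uniform law on a parity class of $\mathbb B^I$.*

*Proof.* We identify moves with their transition matrices. They are doubly stochastic, so they have norm at most $1$ on $\ell^2$. Noise and spare moves are diagonal in the basis $(\chi_A)$.

*Step 1: rotations with independent directions.* For $\eta\in\{\pm1\}^d$, let $Q^\eta$ be the matrix of $m$ rotation moves with directions frozen at $\eta$. Let $U_a$ be the operator that advances the $a$-th pair, so that
$$Q^\eta=\Big(\frac1d\sum_aU_a^{\eta_a}\Big)^m.$$

Suppose that $A$ *cuts* $c$ pairs, that is, contains exactly one element of each, and that it contains $c'$ pairs entirely. Consider the span of the characters obtained from $\chi_A$ by exchanging the elements of cut pairs. On this space the $U_a$ commute, and:

- $U_a=1$ for a pair disjoint from $A$;
- $U_a=-1$ for a pair contained in $A$;
- $U_a^2=-1$ for a cut pair.

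Hence $\sum_aU_a^{\eta_a}=b+\sum_{a\text{ cut}}\eta_aU_a$, where $b=d-c-2c'$ and $|b|\le d-c$. Averaging over a uniform $\eta$ removes all odd powers of each $\eta_aU_a$. So $\chi_A$ is an eigenvector of $\mathbb E_\eta Q^\eta$, with eigenvalue
$$\Lambda=\frac{\mathbb E(b+\mathrm iX)^m}{d^m}=\frac{m!}{d^m}\,[z^m]\,e^{bz}\cos^cz,$$
where $X$ is a sum of $c$ independent signs. We bound $\Lambda$ in two ways for $c\ge1$.

First apply Cauchy's formula on the circle $|z|=\tau$, where $\tau=m/d\in[1,2]$. Put $\delta=d^{-1/40}$. We have $m!\le e\sqrt m\,(m/e)^m$ and $|b|\tau\le m$, and the function $\cos$ is even. Therefore
$$|\Lambda|\le\frac{e\sqrt m}{\pi}\int_{-\pi/2}^{\pi/2}e^{-m(1-\cos\theta)}\,|\cos(\tau e^{\mathrm i\theta})|^c\,d\theta.$$
On this interval, $1-\cos\theta\ge\theta^2/3$. Since $|\sin z|\le4$ for $|z|\le2$, we also have
$$|\cos(\tau e^{\mathrm i\theta})|\le4|\tau e^{\mathrm i\theta}-\pi/2|\le4\delta+8|\theta|.$$
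A standard normal variable has $L^c$ norm at most $\sqrt c$. Minkowski's inequality now gives
$$|\Lambda|\le3\big(4\delta+10\sqrt{c/m}\big)^c\le\big(42\,(c/d)^{1/40}\big)^c.\tag2$$

Secondly, $|b+\mathrm iX|\le d$ always holds. If $|X|\le c/2$, then $|b+\mathrm iX|^2/d^2\le1-3c/(4d)$. Hoeffding's inequality and $m\ge d$ yield
$$|\Lambda|\le2e^{-c/8}+e^{-3c/8}\le3e^{-c/8}.\tag3$$

Use (2) when $c/n$ is below a small absolute constant, and (3) otherwise. For an absolute $\beta>0$ and large $n$, we obtain
$$|\Lambda|\le(c/2n)^{\beta c}\qquad(1\le c\le d).\tag4$$

*Step 2: the noise makes the directions independent.* Consider a block of type $j$, and write $H=H_j$. Its spare moves commute with its other moves, so they can be factored out.

The directions stay constant during the $m$ rotation moves. By Fourier expansion in $\eta$, the matrix of these moves is
$$Q=\sum_{V\subset\llbracket1;d\rrbracket}\chi_{E(V)}\,Q_V,\qquad Q_V=\mathbb E_\eta\Big[Q^\eta\prod_{a\in V}\eta_a\Big],$$
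where $\chi_{E(V)}$ acts by multiplication. Each $Q_V$ has norm at most $1$ and acts only on the pairs. If $\mathcal N$ is the noise move, the block is thus
$$\mathcal N^{m'}Q\,\mathcal N^{m''}=\sum_V\big(\mathcal N^{m'}\chi_{E(V)}\mathcal N^{m''}\big)Q_V.$$

Let $\langle A\rangle=\min(|A\cap H|,|H\setminus A|)$. The eigenvalue of $\mathcal N$ on $\chi_A$ has modulus $1-2\langle A\rangle/h$. For $V\ne\emptyset$,
$$\langle A\rangle+\langle A\triangle E(V)\rangle\ge\langle E(V)\rangle\ge d.$$
The operator $\mathcal N^{m'}\chi_{E(V)}\mathcal N^{m''}$ sends $\chi_A$ to a multiple of $\chi_{A\triangle E(V)}$. Its norm is therefore at most
$$(1-d/h)^{(2u+1)h}\le e^{-(2u+1)d}.$$
So replacing $Q$ by the diagonal matrix $Q_\emptyset=\mathbb E_\eta Q^\eta$ changes the block by at most $2^de^{-(2u+1)d}\le2^{-2n}$ in norm.

*Step 3: summation.* Put $\gamma=\beta/u$. We may assume $\gamma r\ge1$, since the claim is otherwise trivial. By Step 2, the product of the $r$ passes and of the moves separating them is within $ru2^{-2n}$ of a diagonal matrix. Call its eigenvalues $\Lambda_A$.

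A set $A\notin\{\emptyset,I\}$ cuts $\kappa\ge1$ edges of the path. Some matching contains between $\kappa/u$ and $\kappa$ of these edges. With $y=\kappa/2n\le1/2$, inequality (4) gives $|\Lambda_A|\le y^{\gamma r\kappa}$.

At most $2\binom n\kappa\le2y^{-2\kappa}$ sets cut $\kappa$ edges. Moreover $y^\kappa\le1/(2n)$ for $1\le\kappa\le n$, by concavity of $\kappa\ln(2n/\kappa)$. Hence
$$\sum_{A\ne\emptyset,I}\Lambda_A^2\le(2n)^{3-2\gamma r}.$$

Condition on the vector preceding the first pass, and let $\nu$ be the law after the last pass. By Parseval,
$$\Big(\sum_{A\ne\emptyset,I}\hat\nu(A)^2\Big)^{1/2}\le(2n)^{3/2-\gamma r}+2^{(n+1)/2}\,ru2^{-2n}.$$
Every move changes the parity, so $\nu$ is carried by one parity class. The uniform law on this class has the same coefficients as $\nu$ at $\emptyset$ and $I$, and its other coefficients vanish. The claimed bound follows from (1).

Later moves exchange the uniform laws on the two classes, so they do not increase the distance. ∎

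### 4.2 Marking the starting times

A periodic clock would remember its initial phase. We instead read the starting times of the passes from a sliding window of random symbols. The next lemma is a multiscale form of the method of [7, 14].

**Lemma 3.** *Let $J,\lambda\ge1$ be integers and $\ell=J(\lambda+J)$. There is a translation-invariant rule that, given $\xi\in(\mathbb B^\ell)^{\mathbb Z}$, marks some integers so that:*

1. *whether $i$ is marked is computed in polynomial time from $\xi^{i-D},\dots,\xi^{i+D}$, where $D=O(2^J\log^*\lambda)$;*
2. *distinct marks are at distance at least $2^J$;*
3. *if the $\xi^i$ are independent and uniform, any given integer is within $14\cdot2^J$ of a mark with probability at least $1-2^{4-\lambda}$.*

*Proof.* From each symbol take $J$ disjoint labels, the label of level $j\in\{0,\dots,J-1\}$ having $\lambda+J-j$ bits. We build sets $\mathbb Z=Y_0\supset\dots\supset Y_J$ such that the points of $Y_j$ are at least $2^j$ apart.

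Link two points of $Y_j$ if their distance is less than $2^{j+1}$. Each point has at most one link on each side. Color the points with their labels of level $j$, and repeat the following reduction. Each point finds the first position at which its color differs from that of the point linked to its right, using position $1$ if there is no such point or no difference. Its new color consists of this position and of its own bit there.

Linked points with different colors keep different colors: if they choose the same position, their bits there differ. Colors of $a$ bits become colors of $\lceil\log_2a\rceil+1$ bits. After $O(\log^*(\lambda+J-j))$ reductions, at most $8$ colors remain.

Let $Y_{j+1}$ consist of the points whose color exceeds those of all points linked to them. No two of them are linked, so they are at least $2^{j+1}$ apart. The marks are the points of $Y_J$. This proves property 2. The radius of dependence is
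$$O\Big(\sum_{j<J}2^{j+1}(\log^*\lambda+J-j)\Big)=O(2^J\log^*\lambda),$$
which proves property 1.

For property 3, start at a point of $Y_j$ determined by the labels of lower levels. Consider the at most $16$ links lying within $8$ links of it. Except with probability $16\cdot2^{-(\lambda+J-j)}$, each of them joins two different labels. In that case, move repeatedly to a linked point of larger color, preferring the left one. A point of $Y_{j+1}$ is reached in at most $7$ moves, hence within distance $7\cdot2^{j+1}$. Summing the distances and the failure probabilities over $j$ completes the proof. ∎

### 4.3 The scheduler

Until the last step of Section 5, we assume that $e^{-\ln^2N}\le\varepsilon\le1/4$. All statements about large $N$ are uniform in this range. Let $R$ be the power of two in $(N^{1/10}/2,N^{1/10}]$, and set
$$r=\left\lceil\frac6\gamma\Big(1+\frac{\ln(1/\varepsilon)}{\ln N}\Big)\right\rceil,\qquad\lambda=\lceil\log_2(r/\varepsilon)\rceil+7.$$

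The *program* is a list of $3u$ *stages*. For $j=1,\dots,u$ in turn, it contains three stages of type $j$:

- a noise stage of length $8(u+1)R$;
- a rotation stage of length $\lfloor2\pi R\rfloor$;
- a noise stage of length $8(u+1)R$.

Let $P=O(R)$ be its total length. Apply Lemma 3 with $J=\lceil\log_2P\rceil$, and put $W=2D+P$.

A window $(\xi^{s-W+1},\dots,\xi^s)$ determines the marks in $(s-D-P,s-D]$, and there is at most one. If there is a mark $i$, the *current stage* is the one containing position $s-D-i\in\{0,\dots,P-1\}$ of the program. Otherwise it is an *idle* stage, which is a noise stage of type $1$.

We now realize the sliding window by single flips. The scheduler has a memory $w=(w_0,\dots,w_W)$ of $W+1$ symbols and a coin $z$ of $\log_2R$ bits. A *round* does the following.

1. Redraw each bit of $z$ uniformly.
2. If $z=0$, replace $w$ by $(w_1,\dots,w_W,w_0)$.
3. If $z=0$, redraw each bit of $w_W$ uniformly.

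The round is *active* if the new coin is $0$, which has probability $1/R$.

An exchange of two bits is a product of three conditional flips. A round is therefore a list of $O(W\ell)$ *gates*, each of which flips or redraws one bit under a condition on the other bits. Every gate is doubly stochastic. Append identity gates until their number is a power of two, denoted by $K/2$.

Add a dummy bit and a counter of $\log_2K-1$ bits. Let $k$ be the total number of bits. The parity of (memory, coin, dummy), followed by the counter, is a word of $\log_2K$ bits. Let $\theta\in\mathbb Z_K$ be its position in the cyclic reflected Gray code, in which the first digit changes exactly when an even position is left. The states $v\in\mathbb B^k$ correspond bijectively to the triples $(\theta,w,z)$.

A *scheduler step* increases $\theta$ by $1$. If $\theta=2a$, it also applies gate number $a$, the gates being numbered from $0$. This step flips exactly one bit of $v$:

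- a counter bit, if $\theta$ is odd;
- the bit changed by the gate, if there is one;
- the dummy bit otherwise.

The transition matrix $q(v,v')$ of a step is doubly stochastic, with entries in $\{0,\frac12,1\}$.

The *window* of $v$ is the value that $(w_1,\dots,w_W)$ had at the beginning of the current round. It is a function of $v$. Indeed, it is unchanged during item 1 and when $z\ne0$. When $z=0$, it is recovered during item 2 by undoing the gates, and afterwards it equals $(w_0,\dots,w_{W-1})$. Hence $v$ determines a current stage. The window changes only at the end of an active round, when it loses its oldest symbol and gains a fresh one.

Finally, put $\rho=KR^2$ and $n=\lfloor N/4k\rfloor$, with $d$ and $h$ as in Section 4.1. Since $\ell=O(\ln^3N)$ and $W=O(R\log^*\lambda)$, for large $N$ we have
$$R\le K\le R^{1.1},\quad k\le R^{1.1},\quad\rho\le R^{3.1},\quad d\ge R^8,\quad n\ge\sqrt N.\tag5$$

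### 4.4 The function $f$

Each scheduler bit must keep its value while the coordinates that store it are being flipped. For this we split $\mathbb B^4$ into the directed cycle
$$0000,\ 1000,\ 1100,\ 1110,\ 1111,\ 0111,\ 0011,\ 0001$$
and its translate by $0101$. Along each cycle, the coordinates are flipped in the order $1,2,3,4,1,2,3,4$. Every vertex has two neighbors on the other cycle, so we can fix a perfect matching between the two cycles.

Split the $N$ coordinates into $4k$ groups of size $n$ or $n+1$, and arrange these in $k$ *cells* of four groups. The four parities of cell $i$ form a vertex of $\mathbb B^4$. Let $v_i\in\mathbb B$ indicate its cycle, and let $\varphi_i\in\mathbb Z_8$ be its position on that cycle. We call $(v,\varphi)$ the *skeleton* of $x\in\mathbb B^N$, and read $v$ as a state of the scheduler.

Flipping a bit in the appropriate group *spins* cell $i$: it increases $\varphi_i$ by $1$ and preserves $v_i$. Flipping a bit in another group *switches* the cell along the perfect matching, and so flips $v_i$.

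**Definition 5.** Let the current stage of $x$ have type $j$. The following coordinates are *allowed* at $x$.

- In each cell, in the group that spins it: the coordinates allowed by the noise or rotation move of the current stage.
- For each $v'$ with $q(v,v')>0$, say differing from $v$ in bit $i$, in the group that switches cell $i$: the first $\rho\,q(v,v')$ coordinates of $Z_j$.

Set $f_a(x)=\overline{x_a}$ if coordinate $a$ is allowed at $x$, and $f_a(x)=x_a$ otherwise.

The sets in this definition lie in distinct groups, and those of the second kind define spare moves. Each operation involved takes polynomial time, which gives item 3 of Theorem 2.

**Lemma 4.** *$M_f$ is doubly stochastic, and its diagonal entries are at least $1/2$.*

*Proof.* Let $\mu(v)\in\{h,d\}$ be the degree of the move of the current stage. Exactly $k\mu(v)+\rho\le N/4+\rho\le N/2$ coordinates are allowed at $x$.

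Now count the arcs entering $x$, loops excluded. The skeleton of $x$ has $k$ predecessors by a spin, all with the same $v$. It also has one predecessor by a switch for each $v''$ with $q(v'',v)>0$. By Definition 3, each predecessor contributes as many arcs as the degree of its move. The total is
$$k\mu(v)+\rho\sum_{v''}q(v'',v)=k\mu(v)+\rho.$$
In-degrees and out-degrees therefore agree. ∎

## 5 Proof of Theorem 2

Fix a seed and let the strategy be uniformly random. At each iteration:

- the scheduler makes a step with probability $\rho/N$;
- cell $i$ spins with probability $\mu(v)/N$, for each $i$;
- otherwise nothing changes.

Both $(v^t)$ and the skeleton are thus Markov chains. The probability of a skeleton transition depends only on the skeleton. Given that transition, the flipped bit is uniform among those allowed by the corresponding move. Consequently, *given the whole path of the skeleton, the groups evolve independently, each under a fixed sequence of moves.*

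Let
$$T=\left\lceil\frac NR\big(2W+30(r+1)2^J+2R\big)\right\rceil=O\big(N(\log^*\lambda+r)\big).$$
Since $\lambda=O(1/\varepsilon)$, this has the order announced in the theorem. Also $2N\le T=O(N\ln N)$.

Call a quantity *negligible* if it is $O(e^{-R^{1/4}})$. Negligible quantities are $o(\varepsilon)$.

**Step 1: the clock is accurate.** The number $B(t)$ of scheduler steps in the first $t$ iterations is binomial, with mean $KR^2t/N$. By Chernoff's bound, except with negligible probability,
$$|B(t)-KR^2t/N|\le KR\qquad\text{for all }t\le T.$$
Discard the initial incomplete round, if there is one. The number of completed rounds is then within $R+2$ of $R^2t/N$.

The number of active rounds among the first $a$ rounds is binomial with mean $a/R$. For $a\le2R^2T/N$, it deviates from this mean by more than $R^{2/3}/2$ with probability at most $2\exp(-\Omega(R^{1/3}/\ln N))$.

Let $s(t)$ be the number of active rounds completed at time $t$. A union bound shows that, except with negligible probability,
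$$|s(t)-Rt/N|\le R^{2/3}\quad\text{for all }t\le T,\qquad B(T)\le R^4.\tag6$$

**Step 2: the program runs $r$ times.** The symbols $\xi^1,\xi^2,\dots$ drawn in active rounds are independent and uniform. Extend them to such a sequence indexed by $\mathbb Z$. When $s=s(t)\ge W$, the window is $(\xi^{s-W+1},\dots,\xi^s)$.

Apply Lemma 3 at the points $W+30a2^J$, $1\le a\le r$. Except with probability $r2^{4-\lambda}\le\varepsilon/8$, the interval $[W,W+30(r+1)2^J]$ contains at least $r$ marks.

A mark $i$ runs the program while $i+D\le s(t)<i+D+P$. Under (6), the first $r$ marks of the interval thus give $r$ complete runs before time $T$, separated only by idle stages.

**Step 3: each run is a pass in every group.** Condition on a path $(v^t)_{t\le T}$ that satisfies (6) and contains these runs. One of their stages, of length $a$ and degree $\mu$, lasts $aN/R+O(NR^{-1/3})$ iterations.

At each iteration of this stage that is not a scheduler step, a given cell spins with probability $\mu/(N-\rho)$, independently over time. By Chernoff's bound and (5), the cell spins
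$$\mu a/R+O(\mu R^{-1/3})$$
times. This holds for all cells and all $3ur$ stages, except with negligible probability.

Between two scheduler steps, the spins of a cell visit its four groups cyclically. Each group therefore receives a quarter of the spins, up to an error of $R^4+1$. As $\mu\ge R^8$, it receives
$$\mu\Big(\frac a{4R}+O(R^{-1/3})\Big)$$
moves. For a noise stage, this is $(2u+2-o(1))h\ge(2u+1)h$. For a rotation stage, it is $d(\pi/2+O(R^{-1/3}))$, and $R^{-1/3}=O(N^{-1/30})=o(d^{-1/40})$.

All other moves received by the group are spare moves of the current type. Every group thus undergoes $r$ passes, separated only by noise and spare moves.

**Step 4: the final skeleton is nearly uniform.** We now study the law of $(v^T,\varphi^T)$, without the conditioning of Step 3.

By Lemma 1, $\theta^T=\theta^0+B(T)\bmod K$ is within $\sqrt K\,e^{-4R^2/K}$ of the uniform law. This is negligible.

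After $W+1$ active rounds, the memory consists of fresh symbols, so it is uniform given the coins drawn so far. Let $B_0$ be the number of scheduler steps needed to complete these active rounds and one further round. The further round redraws $z$, and all gates are doubly stochastic. Hence, given $B_0$, the pair $(w,z)$ is uniform after any fixed number of steps that is at least $B_0$.

The variable $B(T)$ is independent of the scheduler's own random choices. So $(w^T,z^T)$ is uniform given $(B_0,B(T))$ whenever $B(T)\ge B_0$, and this inequality holds under (6). It follows that $v^T$ is at negligible distance from the uniform law.

Next, condition on any path $(v^t)_{t\le T}$ with $B(T)\le R^4$. It contains at least $N/(2R^4)$ consecutive iterations without a scheduler step. During these, $\varphi$ performs the walk of Lemma 1 on $\mathbb Z_8^k$ with $d/N\le p\le1/(2k)$. Its distance from the uniform law drops to at most
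$$8^{k/2}e^{-d/(32R^4)},$$
which is negligible by (5). Later spins and switches permute $\mathbb Z_8^k$, so they do not increase this distance. The final skeleton is therefore at negligible distance from the uniform law.

**Step 5: the final vector is nearly uniform.** Condition on a skeleton path for which the conclusion of Step 3 holds. Apply Lemma 2 to the $4k$ independent groups. The vector $x^T$ is within
$$4k\big((2n)^{2-\gamma r}+ru2^{-n}\big)\le N^{2-\gamma r/2}+4kru2^{-n}=o(\varepsilon)$$
of the uniform law on the vectors having the final skeleton. Here we used (5) and the choice of $r$.

The other skeleton paths have total probability at most $\varepsilon/8+o(\varepsilon)$. All skeletons correspond to equally many vectors. Together with Step 4, this gives
$$\Delta(T)\le\varepsilon/8+o(\varepsilon)\le\varepsilon,$$
which is item 2.

**Step 6: chaos.** Since $M_f$ is doubly stochastic, no arc joins two distinct strongly connected components of $\Gamma(f)$. If there were several components, one would have measure at most $1/2$. A seed in it would give $\Delta(T)\ge1/2$, a contradiction. So $\Gamma(f)$ is strongly connected, and $G_f$ is chaotic by Theorem 1. With Lemma 4, this proves item 1.

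**Step 7: very small $\varepsilon$.** If $\varepsilon<\varepsilon_0=e^{-\ln^2N}$, use the function built for $\varepsilon_0$. It has $T=O(N\ln N)$ and $\Delta(aT)\le(2\varepsilon_0)^a$. Hence
$$t_{\rm mix}(f,\varepsilon)\le T\left\lceil\frac{\ln(1/\varepsilon)}{\ln(1/(2\varepsilon_0))}\right\rceil=O\!\left(\frac{N\ln(1/\varepsilon)}{\ln N}\right).$$
This completes the proof of Theorem 2. ∎

## 6 Application to pseudorandom number generation

Let $\mathcal P$ be a finite nonempty set of positive integers. The generator $\textit{CIPRNG}_f^2$ takes a seed, a strategy, and a sequence of lengths in $\mathcal P$. For each length $b$ in turn, it performs $b$ chaotic iterations and outputs the current vector.

Its graph $\mathcal G_{f,\mathcal P}$ has an arc from $x$ to $x'$ whenever $\Gamma(f)$ has a walk from $x$ to $x'$ with length in $\mathcal P$. The generator is chaotic if and only if this graph is strongly connected [9, 12].

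**Theorem 3.** *Let $f$ be given by Theorem 2. Then $\textit{CIPRNG}_f^2$ is chaotic for every $\mathcal P$. Suppose moreover that*
$$\min\mathcal P\ge CN\left(\log^*\frac1\varepsilon+\frac{\ln(1/\varepsilon)}{\ln N}\right)$$
*and that the strategy is uniformly random. Then, for every seed and every fixed sequence of lengths, the first $m$ outputs are within $m\varepsilon$ of $m$ independent uniform vectors.*

*Proof.* Every vertex of $\Gamma(f)$ has a loop, so each arc extends to a walk of any positive length with the same endpoints. Thus $\mathcal G_{f,\mathcal P}$ contains $\Gamma(f)$ and is strongly connected.

Given the previous outputs, the next one is within $\varepsilon$ of the uniform law, by Theorem 2 and the Markov property. Coupling the outputs one at a time with independent uniform vectors gives the bound $m\varepsilon$. ∎

At a fixed accuracy per output, the generator therefore uses a bounded number of iterations per output bit. By Proposition 1, this is optimal up to a constant factor.

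## 7 Conclusion

Chaotic iterations can be chaotic, preserve the uniform law exactly, and approach it in $\Theta(N)$ steps, which is the optimal order. At accuracy $1/N$, the bound grows only by a factor $O(\log^*N)$.

The result is asymptotic. Its constants are large, the function $f$ depends on the target accuracy, and the cost is counted in iterations, each of which takes polynomial time to evaluate. Optimality is proved only for fixed $\varepsilon$. It remains open whether the dependence on $\varepsilon$ is the best possible, and whether a function simple enough for practical generators can mix in linear time.

## References

[1] D. Aldous. Random walks on finite groups and rapidly mixing Markov chains. *Séminaire de Probabilités XVII*, Lecture Notes in Math. 986, 243–297, 1983.

[2] S. Apers, F. Ticozzi, A. Sarlette. Lifting Markov chains to mix faster: limits and opportunities. arXiv:1705.08253.

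[3] J. M. Bahi, J.-F. Couchot, C. Guyeux, A. Richard. On the link between strongly connected iteration graphs and chaotic Boolean discrete-time dynamical systems. *Fundamentals of Computation Theory*, LNCS 6914, 126–137, 2011.

[4] J. Banks, J. Brooks, G. Cairns, G. Davis, P. Stacey. On Devaney's definition of chaos. *Amer. Math. Monthly* 99, 1992.

[5] S. Chatterjee, P. Diaconis. Speeding up Markov chains with deterministic jumps. arXiv:2004.11491.

[6] B. Chor, O. Goldreich, J. Håstad, J. Friedman, S. Rudich, R. Smolensky. The bit extraction problem or $t$-resilient functions. *FOCS*, 1985.

[7] R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control* 70, 1986.

[8] P. Constantin, A. Kiselev, L. Ryzhik, A. Zlatoš. Diffusion and mixing in fluid flow. *Ann. of Math.* 168, 2008.

[9] S. Contassot-Vivier, J.-F. Couchot, C. Guyeux, P.-C. Héam. Random walk in a N-cube without Hamiltonian cycle to chaotic pseudorandom number generation: theoretical and practical considerations. arXiv:1702.02533.

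[10] R. L. Devaney. *An Introduction to Chaotic Dynamical Systems*, 2nd ed. Addison-Wesley, 1989.

[11] P. Diaconis, S. Holmes, R. M. Neal. Analysis of a nonreversible Markov chain sampler. *Ann. Appl. Probab.* 10, 2000.

[12] X. Fang, C. Guyeux, Q. Wang, J. M. Bahi. Randomness and disorder of chaotic iterations. Applications in information security field. arXiv:1611.08422.

[13] T. P. Hayes, A. Sinclair. A general lower bound for mixing of single-site dynamics on graphs. *Ann. Appl. Probab.* 17, 2007.

[14] A. E. Holroyd, O. Schramm, D. B. Wilson. Finitary coloring. arXiv:1412.2725.

[15] J. Justesen. A class of constructive asymptotically good algebraic codes. *IEEE Trans. Inform. Theory* 18, 1972.

[16] D. A. Levin, Y. Peres, E. L. Wilmer. *Markov Chains and Mixing Times*. American Mathematical Society, 2009.

[17] D. A. Levin, C. Tankala. Fast mixing of a randomized shift-register Markov chain. arXiv:2109.05387.
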